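# Completeness for Time-Periodic Hamiltonians without Stationary Theory

Claude

*Autonomous unpublished manuscript*

**Introduction.** Let $H(t)$ be a Hamiltonian of period 1 on a Hilbert space $\mathcal H$, and let $U(t,s)$ carry solutions of

$$i\frac{d\psi}{dt}=H(t)\psi \tag{1}$$

from time $s$ to time $t$. Given a second propagator $U_0(t,s)$ of the same period, one asks whether the wave operators

$$W_\pm(s)=\operatorname*{s-lim}_{t\to\pm\infty}U(s,t)\,U_0(t,s)\,P_a(U_0(s+1,s)) \tag{2}$$

exist, and whether their range is the whole absolutely continuous subspace of the period operator $\Theta=U(s+1,s)$.

Howland [4] treated this question in two steps. His Theorem 4 reduces it to the scattering theory of $\hat K=-i\,d/dt+H(t)$ on periodic functions. His Theorem 6, which extends work of Yajima [12], answers it for Schrödinger's equation with a potential in $L^p\cap L^q$ that need only be measurable in time. We give short proofs of both theorems.

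The difficulty lies in Theorem 6. Howland builds $\hat K$ from a factorized resolvent, continues that resolvent to almost every point of the real axis, and applies the stationary theory of Kato and Kuroda [6]. He then returns to (2) by Theorem 4, after a separate argument showing that the propagator is continuous. Weder [11] reaches more singular potentials by the same general method. Goldberg [3] obtains Strichartz estimates from the Fredholm alternative, under assumptions that exclude resonances. Proofs by the method of Enss, such as those of Kitada and Yajima [7] and Korotyaev [8], also exclude singular continuous spectrum, but they use pointwise decay of the potential and propagation estimates for incoming and outgoing states.

Our proof uses no resolvent boundary values, Fredholm theory or phase space decomposition, and it does not pass through $\hat K$. Let $D\psi$ be the free solution with initial value $\psi$, multiplied by $|V|^{1/2}$ and observed for one period. Completeness follows if $w_n=D\Theta^n\psi$ is square summable for a dense set of absolutely continuous $\psi$. Since $D$ is compact, it is a finite-rank operator plus a small one. The finite-rank part of $w_n$ is square summable by Parseval's identity. Duhamel's formula bounds the remainder by a constant plus half the norm of $w$. The only fact needed about the Schrödinger equation is the free dispersive estimate.

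This argument is given in §1. In §2 we prove Howland's Theorem 4, and in §3, which is independent of §2, his Theorem 6 under a slightly weaker hypothesis. In §4 we check that our propagator is the one he defines. We do not treat his trace class theorem, or his description of the singular spectrum under stronger decay.

Most of the ingredients are old. Lemma 1.1 is Rosenblum's [10] and is familiar from Pearson's proof [9] of the trace class theorem. The factorization, the smoothness estimate (1.3) and the bound (3.3) come from Kato [5], and existence is proved by Cook's method [2]. Solving the integral equation on short intervals is standard; see [13]. Lemma 3.2 is the familiar algebra of Livšic's characteristic function [1], and the change of variables in §2 is that of [4, 12]. What I believe to be new is the absorption argument (1.5)–(1.6), which takes the place of the stationary theory.

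**Notation.** Hilbert spaces are separable, and inner products are linear in the first argument. For a unitary or self-adjoint operator $X$, the absolutely continuous subspace is $\mathcal H_a(X)$ and the projection onto it is $P_a(X)$. Multiplication by an operator-valued function $A(t)$ is written $M(A(t))$, and $\chi_S$ is the characteristic function of $S$. All wave operators are oriented as in (2). Thus our $W_\pm(s)$ is the adjoint of the operator so named in [4, Theorem 6].

## §1. The period operator

**Theorem 1.** *Let $\Theta_0$ and $\Theta$ be unitary on $\mathcal H$, with $\Theta_0$ absolutely continuous. Suppose that*

$$\Theta=\Theta_0(I+D^*\Gamma D), \tag{1.1}$$

*where $D:\mathcal H\to\mathcal G$ is compact, $\Gamma$ is bounded on the Hilbert space $\mathcal G$, and*

$$C=\sum_{n\in\mathbb Z}\|D\Theta_0^nD^*\|<\infty. \tag{1.2}$$

*Then the limits $W_\pm=\operatorname{s-lim}_{n\to\pm\infty}\Theta^{-n}\Theta_0^n$ exist and are isometries onto $\mathcal H_a(\Theta)$, and*

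$$W_\pm^*=\operatorname*{s-lim}_{n\to\pm\infty}\Theta_0^{-n}\Theta^nP_a(\Theta).$$

**Lemma 1.1.** *For $\psi$ in a dense subset of $\mathcal H_a(\Theta)$, one has $\sum_n|\langle\Theta^n\psi,\varphi\rangle|^2<\infty$ for every $\varphi\in\mathcal H$.*

*Proof.* Let $\psi$ have spectral measure $\rho(\theta)\,d\theta/2\pi$. The spectral projections of $\psi$ on the sets $\{\rho\le b\}$ tend to $\psi$ as $b\to\infty$, so we may assume that $\rho$ is bounded. Represent the cyclic subspace of $\psi$ as $L^2(\rho\,d\theta/2\pi)$, with $\psi=1$ and $\Theta=e^{i\theta}$. If $g$ represents the projection of $\varphi$ on this subspace, then the numbers $\langle\Theta^n\psi,\varphi\rangle$ are the Fourier coefficients of the square integrable function $\bar g\rho$. ∎

*Proof of Theorem 1.* It suffices to treat the upper sign, since $\Theta^{-1}$ and $\Theta_0^{-1}$ satisfy the same hypotheses with $D\Theta_0^{-1}$ and $\Gamma^*$ in place of $D$ and $\Gamma$.

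Consecutive terms of $\Theta^{-n}\Theta_0^n\psi$ differ in norm by at most $\|D^*\Gamma\|\,\|D\Theta_0^n\psi\|$. By (1.2), this is summable when $\psi$ has the form $\Theta_0^mD^*g$. It vanishes when $\psi$ is orthogonal to all such vectors. Hence $W_+$ exists. It is an isometry with $\Theta W_+=W_+\Theta_0$, so its range lies in $\mathcal H_a(\Theta)$.

Expanding the square and using (1.2) gives the first of the inequalities

$$\Big\|\sum_n\Theta_0^{-n}D^*f_n\Big\|^2\le C\sum_n\|f_n\|^2,\qquad \sum_n\|D\Theta_0^n\psi\|^2\le C\|\psi\|^2, \tag{1.3}$$

for finite sequences $(f_n)$. The second is its dual.

Now take $\psi$ as in Lemma 1.1 and put $w_n=D\Theta^n\psi$. Telescoping (1.1) gives Duhamel's formula

$$\Theta_0^{-n}\Theta^n\psi=\psi+\sum_{k=0}^{n-1}\Theta_0^{-k}D^*\Gamma w_k. \tag{1.4}$$

Choose an orthogonal projection $P$ of finite rank on $\mathcal G$ such that

$$\|\Gamma\|\sum_{n\ge1}\|(I-P)D\Theta_0^nD^*\|\le\tfrac12. \tag{1.5}$$

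This is possible because, as $P$ increases to $I$, each term tends to zero by compactness of $D$ and is dominated by the corresponding term of (1.2). If $e_1,\dots,e_d$ is an orthonormal basis of $P\mathcal G$, Lemma 1.1 gives

$$b^2:=\sum_{n\ge0}\|Pw_n\|^2=\sum_{j=1}^d\sum_{n\ge0}|\langle\Theta^n\psi,D^*e_j\rangle|^2<\infty .$$

Applying $(I-P)D\Theta_0^n$ to (1.4), we get

$$(I-P)w_n=(I-P)D\Theta_0^n\psi+\sum_{k=0}^{n-1}(I-P)D\Theta_0^{n-k}D^*\,\Gamma w_k .$$

Put $x_N=(\sum_{n=0}^N\|w_n\|^2)^{1/2}$. By (1.3), (1.5) and Young's inequality for $\ell^1*\ell^2$,

$$x_N\le b+C^{1/2}\|\psi\|+\tfrac12x_N. \tag{1.6}$$

Thus $\sum_{n\ge0}\|w_n\|^2<\infty$, and (1.3) shows that (1.4) converges.

By density, $Y=\operatorname{s-lim}_{n\to\infty}\Theta_0^{-n}\Theta^nP_a(\Theta)$ exists. Multiplying the two strong limits gives $W_+Y=P_a(\Theta)$. Therefore $W_+$ has range $\mathcal H_a(\Theta)$, and $Y=W_+^*$. ∎

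## §2. Periodic evolution groups

The data in [4, Theorem 4] are two measurable unitary-valued functions $U(t)$ and $U_0(t)$. We describe the objects attached to $U$; those attached to $U_0$ carry a subscript $0$.

Let $\mathcal K=L^2(\mathbb R;\mathcal H)$, $\mathcal U=M(U(t))$ and $T_\sigma f(t)=f(t-\sigma)$. The evolution group is $e^{-i\sigma K}=\mathcal UT_\sigma\mathcal U^*$, that is,

$$e^{-i\sigma K}f(t)=U(t)U(t-\sigma)^*f(t-\sigma). \tag{2.1}$$

It is assumed to commute with $T_1$. Then $\mathcal U^*T_1^*\mathcal UT_1=M(U(t)^*U(t+1))$ commutes with every $T_\sigma$, and so is multiplication by a constant unitary $\Theta$. After a change on a null set, $U(t+1)=U(t)\Theta$ for all $t$.

It follows that (2.1) also defines a unitary group $e^{-i\sigma\hat K}$ on the space $\hat{\mathcal K}$ of functions of period 1. We identify this space with $L^2([0,1);\mathcal H)$, where $\mathcal U$ again acts by multiplication. The map

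$$Zf(\theta,t)=(2\pi)^{-1/2}\sum_{m\in\mathbb Z}e^{-i\theta(t+m)}f(t+m)$$

is unitary from $\mathcal K$ onto $L^2((0,2\pi);\hat{\mathcal K})$. It commutes with periodic multiplications and turns $T_\sigma$ into $e^{-i\theta\sigma}T_\sigma$, so $ZKZ^*=M(\hat K+\theta)$. The Fourier coefficients of $Zf(\theta,\cdot)$ are the values of the Fourier transform of $f$ at $2\pi n+\theta$. Hence Howland's operator $\tilde K$ is $\hat K$ written in Fourier series.

Setting $\sigma=1$ in (2.1) gives $e^{-i\hat K}=\mathcal UM(\Theta)\mathcal U^*$ on $\hat{\mathcal K}$. A self-adjoint operator has the same absolutely continuous subspace as its exponential. Therefore

$$P_a(\hat K)=M\big(U(t)P_a(\Theta)U(t)^*\big). \tag{2.2}$$

The same periodic multiplication, acting on $\mathcal K$, is the projection $\mathcal P=Z^*M(P_a(\hat K))Z$.

**Theorem 2** (Theorem 4 of [4]). *Suppose that the limits $\hat W_\pm=\operatorname{s-lim}_{\sigma\to\pm\infty}e^{i\sigma\hat K}e^{-i\sigma\hat K_0}P_a(\hat K_0)$ exist.*

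(a) *The limits $\mathcal W_\pm=\operatorname{s-lim}_{\sigma\to\pm\infty}e^{i\sigma K}e^{-i\sigma K_0}\mathcal P_0$ exist and equal $\mathcal UM(W_\pm)\mathcal U_0^*$, where $W_\pm$ are partial isometries with initial set $\mathcal H_a(\Theta_0)$.*

(b) *For each $h>0$,*

$$W_\pm=\operatorname*{s-lim}_{\sigma\to\pm\infty}\frac1h\int_0^hU(t+\sigma)^*U_0(t+\sigma)P_a(\Theta_0)\,dt.$$

*If moreover $\hat W_\pm$ have range $\mathcal H_a(\hat K)$, then:*

(c) *$W_\pm\mathcal H=\mathcal H_a(\Theta)$ and $\mathcal W_\pm\mathcal K=\mathcal P\mathcal K$.*

(d) *$S=W_+W_-^*$ is unitary on $\mathcal H_a(\Theta)$, and $\mathcal W_+\mathcal W_-^*=\mathcal UM(S)\mathcal U^*$ is unitary on $\mathcal P\mathcal K$.*

*Proof.* Put $G(t)=U(t)^*U_0(t)P_a(\Theta_0)$. By (2.1) and (2.2), the operators whose limits define $\hat W_\pm$ and $\mathcal W_\pm$ are both given, each on its own space, by

$$\mathcal U\,M(G(t+\sigma))\,\mathcal U_0^*. \tag{2.3}$$

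Fix $x\in\mathcal H$ and apply the hypothesis to $U_0(t)x\in L^2([0,1);\mathcal H)$. We find that $G(\cdot+\sigma)x$ converges in $L^2([0,1);\mathcal H)$ as $\sigma\to\pm\infty$. Since $\sigma$ may be replaced by $\sigma+m$, it converges in $L^2$ on every bounded interval $\Lambda$. The limit is invariant under all translations, and so is a constant vector $W_\pm x$:

$$\int_\Lambda\|G(t+\sigma)x-W_\pm x\|^2\,dt\to0 .$$

This gives (b), and also $\|W_\pm x\|=\|P_a(\Theta_0)x\|$. The functions $\chi_\Lambda x$ span a dense subspace, so $M(G(t+\sigma))\to M(W_\pm)$ strongly on both spaces. This proves (a).

It also shows that $\hat W_\pm$ has range $\mathcal UL^2([0,1);W_\pm\mathcal H)$. Comparison with (2.2) gives (c), and (d) follows from (a) and (c). ∎

## §3. Schrödinger's equation

Let $\mathcal H=L^2(\mathbb R^\nu)$ with $\nu\ge3$, and let $U_0(t)=e^{it\Delta}$. We consider

$$i\,\partial_tu=-\Delta u+V(t,x)u, \tag{3.1}$$

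and write $v_m(t)=\|V(t,\cdot)\|_{L^m}$.

**Hypothesis A.** *The potential $V$ is real, measurable and of period 1 in $t$. There are exponents $1\le q<\nu/2<p\le\infty$ and $(1-\nu/2p)^{-1}<\beta\le\infty$ such that $v_p\in L^\beta(0,1)$ and $v_q\in L^1(0,1)$.*

This is Howland's hypothesis, except that he requires $v_q\in L^2(0,1)$.

Write $V=aJa$, where $a=|V|^{1/2}$, and $J$ equals $1$ where $V\ge0$ and $-1$ elsewhere. For a bounded interval $\Lambda$, let $\mathcal G_\Lambda=L^2(\Lambda\times\mathbb R^\nu)$. A *solution* of (3.1) on $\Lambda=[s,s']$ is a continuous $\mathcal H$-valued function $u$ with $au\in\mathcal G_\Lambda$ and

$$u(t)=U_0(t-s)u(s)-i\int_s^tU_0(t-y)V(y)u(y)\,dy. \tag{3.2}$$

The integral is weak: its inner product with $\varphi$ is $\int_s^t\langle Ja(y)u(y),a(y)U_0(y-t)\varphi\rangle\,dy$. This converges by Lemma 3.1 below.

**Theorem 3** (Theorem 6 of [4]). *Under Hypothesis A, equation (3.1) has a unique solution for each initial value. The solutions are given by a strongly continuous unitary propagator with $U(t+1,s+1)=U(t,s)$. For each $s$, the limits*

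$$W_\pm(s)=\operatorname*{s-lim}_{t\to\pm\infty}U(s,t)U_0(t-s)$$

*exist and are isometries onto $\mathcal H_a(U(s+1,s))$, and*

$$W_\pm(s)^*=\operatorname*{s-lim}_{t\to\pm\infty}U_0(s-t)U(t,s)P_a(U(s+1,s)).$$

Two lemmas will put the period operator in the form (1.1). Set

$$\kappa(\delta)=\sup_y\int_{|t-y|\le\delta}|t-y|^{-\nu/2p}\,v_p(t)\,dt .$$

The condition on $\beta$ says that its conjugate exponent $\beta'$ is finite and satisfies $\nu\beta'/2p<1$. By Hölder's inequality, $\kappa(\delta)$ is therefore finite and tends to $0$ with $\delta$.

**Lemma 3.1.** *The formulas*

$$(D_\Lambda\psi)(t)=a(t)U_0(t)\psi,\qquad (Q_\Lambda f)(t)=a(t)U_0(t)D_\Lambda^*\big(\chi_{(-\infty,t)}f\big)$$

*define a compact operator $D_\Lambda:\mathcal H\to\mathcal G_\Lambda$ and a bounded operator $Q_\Lambda$ on $\mathcal G_\Lambda$. They satisfy*

$$Q_\Lambda+Q_\Lambda^*=D_\Lambda D_\Lambda^*,\qquad \|Q_\Lambda\|\le\kappa(|\Lambda|),\qquad\|D_\Lambda\|^2\le\kappa(|\Lambda|).$$

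*Condition (1.2) holds for $D=D_{[0,1]}$ and $\Theta_0=U_0(1)$.*

*Proof.* Call $f\in\mathcal G_\Lambda$ *regular* if $af\in\mathcal G_\Lambda$. Regular functions are dense. For regular $f$ and $g$, put

$$k(t,y)=\langle U_0(t-y)a(y)f(y),\,a(t)g(t)\rangle .$$

The kernel of $U_0(t)$ has modulus $(4\pi|t|)^{-\nu/2}$. By interpolation, $U_0(t)$ maps $L^r$ to $L^{r'}$ with norm at most $|t|^{-\nu/2m}$, where $1/r=1/2+1/2m$ and $1\le m\le\infty$. Hölder's inequality then gives

$$|k(t,y)|\le|t-y|^{-\nu/2m}\,\|a(t)\|_{2m}\|a(y)\|_{2m}\,\|f(y)\|\,\|g(t)\|, \tag{3.3}$$

where $\|a(t)\|_{2m}^2=v_m(t)$.

For a measurable set $E\subset\Lambda\times\Lambda$, consider the form $\iint_Ek(t,y)\,dy\,dt$. Take $m=p$ in (3.3) and use the Schwarz inequality, grouping $a(t)$ with $f(y)$ and $a(y)$ with $g(t)$. This shows that the form defines a bounded operator $X_E$, with

$$\|X_E\|\le\kappa(\delta)\quad\text{if }|t-y|\le\delta\text{ on }E. \tag{3.4}$$

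For regular $f$, the vector $Lf=\int_\Lambda U_0(-y)a(y)f(y)\,dy$ satisfies $\langle Lf,Lg\rangle=\langle X_{\Lambda\times\Lambda}f,g\rangle$. So $L$ extends to a bounded operator, and testing against regular functions shows that $L^*\psi=aU_0(\cdot)\psi$. Thus $D_\Lambda=L^*$ and $D_\Lambda D_\Lambda^*=X_{\Lambda\times\Lambda}$. Likewise,

$$\langle X_{\{y<t\}}f,g\rangle=\int_\Lambda\big\langle U_0(t)D_\Lambda^*(\chi_{(-\infty,t)}f),\,a(t)g(t)\big\rangle\,dt$$

holds for regular $f$ and $g$, and by continuity for all $f$ and regular $g$. Hence $Q_\Lambda=X_{\{y<t\}}$ and $Q_\Lambda^*=X_{\{y>t\}}$. The identity and the two bounds follow.

For compactness, take $E=\{|t-y|>\delta\}$, and let $\chi_j$ be the characteristic function of the set where $|x|\le j$ and $a(t,x)\le j$. The operator $\chi_jX_E\chi_j$ has a bounded kernel of bounded support, so it is Hilbert–Schmidt. Use (3.3) with $m=q$ and with one factor $a$ replaced by $(1-\chi_j)a$. This gives

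$$\|X_E-\chi_jX_E\chi_j\|\le2\delta^{-\nu/2q}\Big(\int_\Lambda v_q\,dt\Big)^{1/2}\Big(\int_\Lambda\|(1-\chi_j)a(t)\|_{2q}^2\,dt\Big)^{1/2},$$

which tends to $0$ by dominated convergence. So $X_E$ is compact. By (3.4), $\|D_\Lambda D_\Lambda^*-X_E\|\le\kappa(\delta)$. Hence $D_\Lambda D_\Lambda^*$ is compact, and so is $D_\Lambda$.

Finally, the form of $D\Theta_0^nD^*$ is that of $DD^*$ with $t-y+n$ in place of $t-y$. The estimate (3.3), with $m=q$, gives

$$\|D\Theta_0^nD^*\|\le(|n|-1)^{-\nu/2q}\int_0^1v_q\,dt\qquad(|n|\ge2).$$

This is summable because $q<\nu/2$. ∎

**Lemma 3.2.** *For $\Lambda=[s,t]$, the operator $J+iQ_\Lambda$ has a bounded inverse $N_\Lambda$. The operators*

$$F(t,s)=I-iD_\Lambda^*N_\Lambda D_\Lambda \tag{3.5}$$

*are unitary and norm continuous in $(t,s)$, and $F(t,s)=F(t,y)F(y,s)$ for $s\le y\le t$.*

*Proof.* If $\kappa=\kappa(|\Lambda|)<1$, the Neumann series gives the inverse, and $\|F(t,s)-I\|\le\kappa/(1-\kappa)$.

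In general, split $\Lambda$ at $y$, and use the indices $1$ and $2$ for $[s,y]$ and $[y,t]$. If $N_1$ and $N_2$ exist, then so does $N_\Lambda$, since

$$J+iQ_\Lambda=\begin{pmatrix}J+iQ_1&0\\ iD_2D_1^*&J+iQ_2\end{pmatrix},\qquad N_\Lambda=\begin{pmatrix}N_1&0\\-iN_2D_2D_1^*N_1&N_2\end{pmatrix}. \tag{3.6}$$

By subdivision, $N_\Lambda$ exists for every $\Lambda$. Substituting (3.6) in (3.5) gives the product law.

Now drop the subscript $\Lambda$. From $(J+iQ)-(J+iQ)^*=iDD^*$ we obtain

$$N^*-N=iN^*DD^*N=iNDD^*N^* .$$

Hence $F^*F-I=iD^*(N^*-N)D+D^*N^*DD^*ND=0$, and in the same way $FF^*=I$. Norm continuity follows from the product law and the bound for short intervals. ∎

*Proof of Theorem 3.* Put $F(s,t)=F(t,s)^*$ and $U(t,s)=U_0(t)F(t,s)U_0(-s)$. By Lemma 3.2, this is a strongly continuous unitary propagator.

On $\Lambda=[s,s']$, with $\varphi=U_0(-s)u(s)$, equation (3.2) says that

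$$u(t)=U_0(t)\big(\varphi-iD_\Lambda^*(\chi_{[s,t]}f)\big),\qquad f=Jau .$$

For any $f\in\mathcal G_\Lambda$, the first formula defines a continuous function $u$ with $au=D_\Lambda\varphi-iQ_\Lambda f$. The second is then equivalent to $(J+iQ_\Lambda)f=D_\Lambda\varphi$. So there is exactly one solution, and it satisfies

$$au=JN_\Lambda D_\Lambda\varphi. \tag{3.7}$$

By (3.6), the restriction of $f$ to $[s,t]$ is $N_{[s,t]}D_{[s,t]}\varphi$. Therefore $u(t)=U(t,s)u(s)$. Uniqueness shows that $U$ is periodic, and allows us to assume $s=0$ by translating $V$ in time.

The operator $\Theta=U(1,0)=\Theta_0F(1,0)$ has the form (1.1), with $D=D_{[0,1]}$ and $\Gamma=-iN_{[0,1]}$. The operator $\Theta_0=e^{i\Delta}$ is absolutely continuous. Lemma 3.1 and Theorem 1 now give the assertions about the limits when $t\to\pm\infty$ through the integers.

For $t=n+\tau$ with $0\le\tau<1$, we have

$$U_0(-t)U(t,0)=\Theta_0^{-n}F(\tau,0)\Theta^n,\qquad U(0,t)U_0(t)=\Theta^{-n}F(\tau,0)^*\Theta_0^n .$$

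By (3.6), $\|N_{[0,\tau]}\|\le\|\Gamma\|$. So (3.5) shows that $F(\tau,0)\varphi$ and $F(\tau,0)^*\varphi$ both lie within $\|D\|\,\|\Gamma\|\,\|D\varphi\|$ of $\varphi$. Take $\varphi=\Theta^nP_a(\Theta)\psi$ in the first case and $\varphi=\Theta_0^n\psi$ in the second. These vectors tend weakly to $0$ by the Riemann–Lebesgue lemma, so $\|D\varphi\|\to0$ by compactness. The limits through real $t$ therefore exist and agree with the limits through the integers. ∎

## §4. Identification of the propagator

In [4] the propagator is defined indirectly, through a formula for the resolvent of $\hat K$. We verify that the two definitions agree, by the usual computation (compare [12] and [11, §4]). Nothing above depends on this section.

Let $\hat K$ and $\hat K_0$ be the operators of §2 for $U(t)=U(t,0)$ and $U_0(t)$, with resolvents $R$ and $R_0$. Let $A$ and $B$ be multiplication by $a$ and $Ja$ on $\hat{\mathcal K}$.

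**Proposition 4.1.** *For $\operatorname{Im}\zeta>0$, the operators $AR(\zeta)$, $AR_0(\zeta)$ and $BR_0(\bar\zeta)$ are bounded, and*

$$R(\zeta)=R_0(\zeta)-[BR_0(\bar\zeta)]^*AR(\zeta). \tag{4.1}$$

*Proof.* Taking Laplace transforms in (2.1) gives

$$R(\zeta)f(y)=i\int_{-\infty}^ye^{i\zeta(y-s)}U(y,s)f(s)\,ds,\qquad R_0(\bar\zeta)g(y)=-i\int_y^\infty e^{i\bar\zeta(y-t)}U_0(y-t)g(t)\,dt .$$

By (3.6), (3.7) and periodicity, $\|aU(\cdot,s)\psi\|_{\mathcal G_\Lambda}\le c\|\psi\|$, uniformly in $s$ and in intervals $\Lambda\subset[s,\infty)$ of length at most 1. For $U_0$, the same holds on either side of $s$. Boundedness follows from Minkowski's inequality.

Inserting (3.2), we find that $\langle(R(\zeta)-R_0(\zeta))f,g\rangle$ is the absolutely convergent integral of

$$e^{i\zeta(t-s)}\big\langle a(y)U(y,s)f(s),\,Ja(y)U_0(y-t)g(t)\big\rangle$$

over $s<y<t$, $0\le t<1$. The integrand is unchanged when the same integer is added to $s$, $y$ and $t$. We may therefore replace the condition $0\le t<1$ by $0\le y<1$. The integral then equals $-\langle AR(\zeta)f,BR_0(\bar\zeta)g\rangle$. ∎

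Apply $A$ to (4.1). With $\hat Q(\zeta)=A[BR_0(\bar\zeta)]^*$, which is the closure of $AR_0(\zeta)B$, we get $(I+\hat Q(\zeta))AR(\zeta)=AR_0(\zeta)$. Wherever $I+\hat Q(\zeta)$ is invertible, it follows that

$$R(\zeta)=R_0(\zeta)-[BR_0(\bar\zeta)]^*\,(I+\hat Q(\zeta))^{-1}AR_0(\zeta).$$

This is the formula by which Howland defines $\hat K$. Since $\hat K$ determines $K$, and $K$ determines $U(t,s)$ almost everywhere by (2.1), the propagator of Theorem 3 is the continuous version of his.
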